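\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Gaps for monomial Togliatti systems]{Sparse multiples of a linear form and the gaps for monomial Togliatti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integers occur as the number of generators of a minimal monomial Togliatti system in $n+1$ variables. One interval of excluded values was known. For $n\geq47$ we find about $2\sqrt{n/3}$ such intervals, with sharp endpoints. We also prove that the gaps end at $(2/\sqrt3)n^{3/2}+O(n^{5/4})$: every larger value allowed by the definition occurs. Both results hold in every degree $d\geq3$.
\end{abstract}

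\maketitle

\section{Introduction}

A monomial ideal fails the weak Lefschetz property in the lowest possible degree when a few monomials support a multiple of a linear form. Such multiples cannot have an arbitrary number of terms, and so the ideal cannot have an arbitrary number of generators. The purpose of this paper is to locate the excluded numbers and to show where they stop. By work of Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO}, this is also a question about toric varieties that satisfy a Laplace equation. We return to that interpretation in the last section.

Let $K$ be an algebraically closed field of characteristic zero, let $R=K[x_0,\ldots,x_n]$ with $n\geq2$, and fix $d\geq3$. Put
\[
T(n,d)=\binom{n+d-1}{n-1}.
\]
A \emph{monomial Togliatti system} of degree $d$ is an artinian ideal $I\subset R$, generated by $\mu(I)\leq T(n,d)$ distinct monomials of degree $d$, such that multiplication by a general linear form $(R/I)_{d-1}\to(R/I)_d$ is not injective. The bound on $\mu(I)$ says that injectivity is not ruled out by dimensions. The system is \emph{minimal} if no proper subset of its generators generates a Togliatti system. The classical example is $(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$.

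The study of the possible values of $\mu(I)$ was begun by Mezzetti and Mir\'o-Roig. Almeida, Andrade and Mir\'o-Roig discovered that these values need not form an interval.

\begin{thm}
Let $I$ be a minimal monomial Togliatti system of degree $d$.
\begin{enumerate}[(i)]
\item (Mezzetti--Mir\'o-Roig \cite{MM}) If $d\geq4$, then $\mu(I)\geq2n+1$, and this is sharp.
\item (Almeida--Andrade--Mir\'o-Roig \cite{AAM}) If $n\geq4$, then $\mu(I)\notin[2n+3,3n-1]$.
\end{enumerate}
\end{thm}

For $n=4$ there is no other gap \cite{AAM}. For general $n$ two questions remain: what further gaps are there, and do they continue up to $T(n,d)$? To state our answers, define for $k\geq1$
\[
g(k)=\binom{k-1}{2}+\left\lfloor\frac{(k-2)^2}{4}\right\rfloor,\qquad
\beta_k=(k+1)(n-1)+4,\qquad \alpha_k=\beta_k-g(k)-1 .
\]
We say that an integer $\mu$ \emph{occurs} if $\mu=\mu(I)$ for a minimal monomial Togliatti system of degree $d$ in $R$.

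\begin{thm}\label{thm:main}
There are absolute constants $n_0$ and $C$ such that the following holds for every $d\geq3$.
\begin{enumerate}[(i)]
\item Let $n\geq47$, and let $k\geq1$ satisfy $g(k+1)\leq n-4$. Then no integer $\mu$ with
\[
\beta_k<\mu<\alpha_{k+1}
\]
occurs. Both $\beta_k$ and $\alpha_{k+1}$ occur.
\item If $n\geq n_0$, then every integer $\mu$ with
\[
\frac{2}{\sqrt3}\,n^{3/2}+Cn^{5/4}\leq\mu\leq T(n,d)
\]
occurs.
\end{enumerate}
\end{thm}

The condition $g(k+1)\leq n-4$ says precisely that the interval in (i) contains an integer. The first four gaps are
\[
[2n+3,3n-1],\quad[3n+2,4n-3],\quad[4n+1,5n-7],\quad[5n,6n-12].
\]
The two parts of the theorem match asymptotically.

\begin{cor}\label{cor:count}
Uniformly in $d\geq3$, the largest integer in $[2n+1,T(n,d)]$ that does not occur is $\frac{2}{\sqrt3}n^{3/2}+O(n^{5/4})$ as $n\to\infty$. The number of integers in this interval that do not occur is $\frac{4}{3\sqrt3}n^{3/2}+O(n^{5/4})$.
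\end{cor}

We do not decide every integer. For large $n$, the $O(n^{5/4})$ values left open lie near the lower ends of the intervals $[\alpha_k,\beta_k]$. We have not tried to optimize the number $47$.

Similar gaps are familiar in CR geometry, where they concern the rank of a Hermitian polynomial divisible by $\|z\|^2$; see Ebenfelt \cite{E}, Gao and Ng \cite{GN}, and Wang, Yue and Zhou \cite{WYZ}. D'Angelo and Lebl \cite{DL} showed that the gaps for proper maps of balls terminate. Our problem has no positivity assumption and does have a minimality condition, and both features affect the endpoints. We use the technique of D'Angelo, Kos and Riehl \cite{DKR} and of Lebl and Peters \cite{LP}, who divide by the linear form and read off from the quotient the monomials that cannot cancel. The main additional step is Proposition~\ref{prop:many}, which shows that a quotient with very many terms cannot produce a value inside a gap.

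\section{The problem in terms of quotients}

Let $\ell=x_0+\cdots+x_n$. We call the monomials $x_i^d$ \emph{pure} and all other monomials of degree $d$ \emph{mixed}. An artinian monomial ideal generated in degree $d$ contains all $n+1$ pure monomials.

\begin{defn}
For a nonzero form $Q$ of degree $d-1$, let $M(Q)$ be the set of mixed monomials that appear in $\ell Q$, and let $\mu(Q)=n+1+|M(Q)|$. We say that $Q$ is \emph{minimal} if every nonzero form $Q'$ of degree $d-1$ with $M(Q')\subset M(Q)$ is a scalar multiple of $Q$.
\end{defn}

\begin{lemma}\label{lemma:pure}
In three or more variables, no nonzero linear combination of pure monomials is divisible by the sum of the variables.
\end{lemma}

\begin{proof}
By setting variables to zero it suffices to treat $au^d+bv^d+cw^d$. After the substitution $w=-u-v$, the coefficient of $u^{d-1}v$ is $\pm dc$. Thus $c=0$, and likewise $a=b=0$.
\end{proof}

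\begin{lemma}\label{lemma:translate}
An integer $\mu\leq T(n,d)$ occurs if and only if $\mu=\mu(Q)$ for a minimal $Q$.
\end{lemma}

\begin{proof}
Let $I$ be generated by the pure monomials and a set $M$ of mixed ones. Rescaling the variables preserves $I$, so the general linear form may be taken to be $\ell$, as in \cite{MMN}. Since $(R/I)_{d-1}=R_{d-1}$, injectivity fails exactly when $M(Q)\subset M$ for some $Q\neq0$. Minimal systems therefore correspond to the sets $M(Q)$ that are minimal under inclusion.

A minimal $Q$ clearly gives such a set. Conversely, suppose that $Q$ and $Q'$ are independent and $M(Q')\subset M(Q)$. By Lemma~\ref{lemma:pure} there is a monomial $z\in M(Q)$. Some nonzero combination $Q''$ of $Q$ and $Q'$ has $M(Q'')\subset M(Q)\setminus\{z\}$, so $M(Q)$ is not minimal under inclusion.
\end{proof}

Suppose that $Q$ has $k$ terms. For a monomial $z$ of degree $d$, let $\delta(z)$ be the number of monomials of $Q$ that divide $z$. The coefficient of $z$ in $\ell Q$ is the sum of their coefficients. Define the \emph{loss} at $z$ by
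\[
\varepsilon(z)=\begin{cases}\delta(z)-1&\text{if }z\in M(Q),\\ \delta(z)&\text{otherwise.}\end{cases}
\]
The loss is nonnegative. As $\sum_z\delta(z)=k(n+1)$, we have
\begin{equation}\label{eq:loss}
\mu(Q)=(k+1)(n+1)-\sum_z\varepsilon(z)=\beta_k+2(k-1)-\sum_z\varepsilon(z).
\end{equation}
We will often combine this with the identity
\begin{equation}\label{eq:g}
\binom k2+\left\lfloor\frac{k^2}{4}\right\rfloor=g(k)+2(k-1).
\end{equation}

\begin{defn}
Two monomials of $Q$ are \emph{linked} if their coefficients are opposite and both divide a mixed monomial $z$ with $\delta(z)=2$.
\end{defn}

\begin{lemma}\label{lemma:links}
Suppose that three of the variables do not appear in $Q$, and that the links form a connected graph on the monomials of $Q$. Then $Q$ is minimal.
\end{lemma}

\begin{proof}
Call the missing variables $u,v,w$, and suppose that $M(Q')\subset M(Q)$. Every member of $M(Q)$ has total degree at most one in $u,v,w$. Hence setting the other variables to zero in $\ell Q'$ leaves a combination of $u^d,v^d,w^d$, which vanishes by Lemma~\ref{lemma:pure}. It follows that $\ell Q'$ has degree at most one in $u$. So $Q'$ does not involve $u$, and it is the coefficient of $u$ in $\ell Q'$.

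If $q$ appears in $Q'$, then $uq\in M(Q')\subset M(Q)$, so $q$ appears in $Q$. A monomial $z$ that defines a link is not in $M(Q)$, hence not in $M(Q')$. Therefore linked monomials have opposite coefficients in $Q'$ as well. By connectedness, $Q'$ is a multiple of $Q$.
\end{proof}

\section{Bounds on the number of generators}

We begin with bounds in terms of the exact number of terms of $Q$.

\begin{lemma}\label{lemma:exact}
If $Q$ has exactly $k$ terms, then $\mu(Q)\geq\alpha_k$. If $Q$ is also minimal, then $\mu(Q)\leq\beta_k$.
\end{lemma}

\begin{proof}
For mixed $z$ we have $\varepsilon(z)\leq\binom{\delta(z)}2$, with one exception: if $\delta(z)=2$ and the two coefficients are opposite, then $\varepsilon(z)=\binom{\delta(z)}2+1$. The pairs of monomials with opposite coefficients form a bipartite graph, so there are at most $\lfloor k^2/4\rfloor$ of them. Each pair of monomials of $Q$ divides at most one $z$.

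Let $r$ be the number of monomials $x_i^{d-1}$ in $Q$. The total loss at pure monomials is $r$. Since $d\geq3$, no two of these $r$ monomials divide the same $z$. Hence
\[
\sum_z\varepsilon(z)\leq\binom k2-\binom r2+\left\lfloor\frac{k^2}4\right\rfloor+r\leq g(k)+2(k-1)+1,
\]
and \eqref{eq:loss} gives $\mu(Q)\geq\alpha_k$.

Now let $Z$ be the set of mixed $z\notin M(Q)$ with $\delta(z)\geq1$. Consider the forms $Q'$ that use only monomials of $Q$ and for which no member of $Z$ appears in $\ell Q'$. They form a space of dimension at least $k-|Z|$, and each nonzero one satisfies $M(Q')\subset M(Q)$. If $Q$ is minimal, then $|Z|\geq k-1$. A single term cannot cancel, so $\varepsilon(z)=\delta(z)\geq2$ for $z\in Z$. Thus \eqref{eq:loss} gives $\mu(Q)\leq\beta_k$.
\end{proof}

The lower bound is useless for large $k$, since $\alpha_k$ eventually becomes negative. We will reduce to small $k$ by deleting terms of $Q$. Call a variable $x_j$ \emph{private} for a monomial $q$ of $Q$ if no other monomial of $Q$ divides $qx_j$. In that case $qx_j$ appears in $\ell Q$. The next lemma says that if $\ell Q$ is sparse, then some monomial has many private variables.

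\begin{lemma}\label{lemma:private}
Let $Q$ be a nonzero form of any degree in $N\geq1$ variables, and let $\ell$ be their sum. For some $t$ with $1\leq t\leq N$, there is a monomial of $Q$ with at least $t$ private variables, and the number of terms of $\ell Q$ is at least
\[
t+\frac12\sum_{j=t+1}^Nj .
\]
\end{lemma}

\begin{proof}
First note that a nonzero multiple of $\ell$ has at least $N$ terms. Indeed, we may divide by the largest monomial factor. Setting one variable to zero then removes at least one term and, if $N>1$, leaves a nonzero multiple of the sum of the other variables. The claim follows by induction.

We also prove the lemma by induction on $N$. If $Q$ has one term, as it does when $N=1$, take $t=N$. Otherwise divide $Q$ by its largest monomial factor, which changes neither conclusion. Now $Q$ has positive degree and is divisible by no variable. Put $P=\ell Q$.

We claim that some variable appears in at least $N/2$ terms of $P$. If not, then for all $i,j$ the polynomial
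\[
(\partial_i-\partial_j)P=\ell\,(\partial_i-\partial_j)Q
\]
has fewer than $N$ terms, and so it is zero. In characteristic zero this forces $P=c\ell^e$, where $e\geq2$. But every variable appears in at least $N$ terms of $\ell^e$, a contradiction.

Set such a variable to zero. This removes at least $N/2$ terms from $P$ and turns $Q$ into a nonzero form $Q_0$ in $N-1$ variables. Apply the induction hypothesis to $Q_0$, obtaining $t$ and a monomial $q$. If $x_j$ is one of the remaining variables, then any monomial of $Q$ dividing $qx_j$ belongs to $Q_0$. So the variables that are private for $q$ in $Q_0$ are private in $Q$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:many}
Let $n\geq3$. If $Q$ has at least $k\geq1$ terms, then
\[
\mu(Q)\geq\min\Bigl\{\alpha_k,\ n+1+\frac{3(n^2-1)}{16}\Bigr\}.
\]
\end{prop}

\begin{proof}
We use induction on the number of terms. The case of exactly $k$ terms is Lemma~\ref{lemma:exact}. Suppose that there are more, put $N=n+1$, and take $t$ and a monomial $q$ from Lemma~\ref{lemma:private}.

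If $t\leq N/2$, then $t(3-t)\geq\frac N2(3-\frac N2)$ because $N\geq4$. Since $\mu(Q)$ is at least the number of terms of $\ell Q$,
\[
\mu(Q)\geq\frac{N(N+1)+t(3-t)}4\geq\frac{3N^2}{16}+\frac{5N}8=n+1+\frac{3(n^2-1)}{16}.
\]

If $t>N/2$, let $\tilde Q$ be $Q$ with the term in $q$ deleted. The forms $\ell Q$ and $\ell\tilde Q$ differ only at the $N$ monomials $qx_j$, of which at most one is pure. At least $t-1$ mixed monomials disappear, and at most $N-t$ appear. As $2t\geq N+1$, we get $\mu(Q)\geq\mu(\tilde Q)$, and the induction hypothesis applies to $\tilde Q$.
\end{proof}

\section{Systems with few generators}

Our first examples come from trees. For any integers $D_1,\ldots,D_r\geq2$ there is a tree whose non-leaf vertices have these degrees: join $r$ vertices in a path and attach leaves. It has $1+\sum_i(D_i-1)$ edges. For $r=0$ we take a single edge.

\begin{lemma}\label{lemma:tree}
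Let $D_1,\ldots,D_r\geq2$ and $k=1+\sum_i(D_i-1)\leq n-4$. Then $\beta_k-\sum_ig(D_i)$ occurs.
\end{lemma}

\begin{proof}
Take such a tree on the vertices $1,\ldots,k+1$. Give its edges signs $c_{ab}=\pm1$ so that at each vertex the numbers of positive and negative edges differ by at most one. This can be done by working outward from a root. Put
\[
Q=x_0^{d-3}\sum_{\text{edges }ab}c_{ab}\,x_ax_b .
\]
A tree has no triangles, so $\delta(z)\leq2$ for all $z$, and the monomials with $\delta(z)=2$ correspond to pairs of adjacent edges. The loss is $1$ for a pair with equal signs and $2$ for a pair with opposite signs. There is no other loss. By \eqref{eq:g},
\[
\sum_z\varepsilon(z)=\sum_i\left(\binom{D_i}2+\left\lfloor\frac{D_i^2}4\right\rfloor\right)=2(k-1)+\sum_ig(D_i).
\]
Thus $\mu(Q)=\beta_k-\sum_ig(D_i)$.

The links among the edges at a non-leaf vertex form a complete bipartite graph with both parts nonempty. Hence the graph of all links is connected. The variables $x_{n-2},x_{n-1},x_n$ are unused, so $Q$ is minimal by Lemma~\ref{lemma:links}. Finally, $\beta_k\leq n^2\leq T(n,3)\leq T(n,d)$.
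\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $j=k+1$. We first check that $j\leq3(n+1)/16$. For $j\leq9$ this follows from $n\geq47$. For $j\geq10$ it follows from $n+1\geq g(j)+5\geq16j/3$, where we use $g(10)=52$ and $g(j+1)-g(j)\geq j-1$. Therefore
\[
\alpha_j-(n+1)=j(n-1)+1-g(j)\leq\frac{3(n^2-1)}{16}.
\]
Here $g(j)\geq1$ for $j\geq3$, and the case $j=2$ is immediate.

Let $Q$ be minimal. If it has at most $k$ terms, then $\mu(Q)\leq\beta_k$ by Lemma~\ref{lemma:exact}. Otherwise $\mu(Q)\geq\alpha_{k+1}$ by Proposition~\ref{prop:many}. This proves that the gap exists.

The value $\beta_k$ occurs by Lemma~\ref{lemma:tree} with all $D_i=2$. For the other endpoint take
\[
Q=x_0^{d-2}\sum_{a=0}^{j-1}(-1)^ax_a .
\]
Each monomial $x_0^{d-2}x_ax_b$ with $0\leq a<b<j$ has $\delta=2$, and it cancels exactly when $a-b$ is odd. The only other loss is $1$, at $x_0^d$. Hence $\mu(Q)=\alpha_j\leq T(n,d)$, and $Q$ is minimal by Lemma~\ref{lemma:links}.
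\end{proof}

To fill most of the interval $[\alpha_k,\beta_k]$ we choose the degrees greedily. We state the result also for a second function, which is needed in the next section.

\begin{lemma}\label{lemma:greedy}
Let $h$ be either $g$ or the function $D\mapsto\binom{D-1}2$. Let $D\geq2$, $k\geq D+10\sqrt D+7$ and $0\leq E\leq h(D)$ be integers. Then there are $D_1,\ldots,D_r\geq2$ with
\[
\sum_ih(D_i)=E,\qquad1+\sum_i(D_i-1)=k .
\]
\end{lemma}

\begin{proof}
In both cases $h(2)=0$ and $h(3)=1$, and for $m\geq2$ we have $0<h(m+1)-h(m)\leq2m$ and $h(m)\geq(m-2)^2/2$.

Let $D_1$ be largest with $h(D_1)\leq E$. Then $D_1\leq D$ and $E_1=E-h(D_1)<2D$. Let $D_2$ be largest with $h(D_2)\leq E_1$. Then $D_2\leq2\sqrt D+2$ and $E_2=E_1-h(D_2)\leq2D_2-1$. Append $E_2$ entries equal to $3$. At this point
\[
1+\sum_i(D_i-1)\leq D+5D_2-3\leq k .
\]
Append entries equal to $2$ until the left side equals $k$.
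\end{proof}

\begin{prop}\label{prop:low}
There is an absolute constant $C$ such that, for large $n$, every integer between $\frac2{\sqrt3}n^{3/2}+Cn^{5/4}$ and $(n-1)(n-3)$ occurs, and is realized by an example from Lemma~\ref{lemma:tree}.
\end{prop}

\begin{proof}
Let $D$ be least with $g(D)\geq n-2$. Since $g(D)=\frac34D^2+O(D)$,
\[
k_0:=\bigl\lceil D+10\sqrt D+7\bigr\rceil=2\sqrt{n/3}+O(n^{1/4}).
\]
For $k_0\leq k\leq n-4$, Lemmas~\ref{lemma:tree} and~\ref{lemma:greedy} give every integer from $\beta_k-(n-2)=\beta_{k-1}+1$ to $\beta_k$. These ranges cover $[\beta_{k_0},\beta_{n-4}]$, and $\beta_{n-4}=(n-1)(n-3)+4$.
\end{proof}

\section{Systems with many generators}

Larger examples come from repeatedly multiplying single terms by a sum that equals one. This device is standard for monomial maps of balls \cite{DKR,DL} and in sequential sampling \cite{GMS}. We must arrange that the result is minimal and control its size exactly.

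Put $v=n-1$ and rename $x_2,\ldots,x_n$ as $y_1,\ldots,y_v$. There are exactly $T=T(n,d)$ monomials in $y$ of degree at most $d$.

\begin{defn}
A \emph{staircase} is a nonempty set $\Delta$ of monomials in $y$, of degree at most $d-1$, that is closed under taking divisors. We write
\[
\Sigma(\Delta)=\Delta\cup y_1\Delta\cup\cdots\cup y_v\Delta,\qquad\Pi=\{y_1^d,\ldots,y_v^d\}.
\]
\end{defn}

\begin{lemma}\label{lemma:stair}
For every staircase $\Delta$ there is a form $Q_\Delta$ of degree $d-1$ with the following properties.
\begin{enumerate}[(i)]
\item The form $\ell Q_\Delta$ has $|\Sigma(\Delta)|+1$ terms. Up to a scalar, it is the only multiple of $\ell$ that uses only these monomials.
\item If $|\Sigma(\Delta)\cup\Pi|<T$, then $Q_\Delta$ is minimal and $\mu(Q_\Delta)=|\Sigma(\Delta)\cup\Pi|+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(\Delta)$ and $\tau=1-y_1-\cdots-y_v$. The substitution $x_0=-1$, $x_1=\tau$ identifies $R_d/\ell R_{d-1}$ with the polynomials in $y$ of degree at most $d$. Consider
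\[
B=\{\tau u:u\in\Delta\}\cup(\Sigma\setminus\Delta).
\]
Up to sign, its members are the images of the distinct monomials $x_0^{d-1-\deg u}x_1u$ for $u\in\Delta$ and $x_0^{d-\deg u}u$ for $u\in\Sigma\setminus\Delta$. The pure ones among these are the members of $\Sigma\cap\Pi$. Since $\tau u$ is $u$ minus members of $\Sigma$ of higher degree, $B$ is a basis of the span of $\Sigma$.

Start with the constant $1$ and apply the identity $u=\tau u+\sum_iy_iu$ to the members of $\Delta$ in order of increasing degree. Every member of $\Sigma$ is reached, because $\Delta$ is closed under divisors. We obtain $1$ as a combination of $B$ in which all coefficients are positive integers. As $1$ is the image of $\pm x_0^d$, this relation defines a multiple $\ell Q_\Delta$ with $|\Sigma|+1$ terms. The independence of $B$ gives (i).

We have $|M(Q_\Delta)|=|\Sigma\setminus\Pi|$, so $\mu(Q_\Delta)=|\Sigma\cup\Pi|+2$. Up to sign, the images of $M(Q_\Delta)$ and of all the pure monomials are the members of $B\cup\Pi$, together with $\tau^d$ and $1$. The set $B\cup\Pi$ is a basis of the span of $\Sigma\cup\Pi$. All $T$ monomials appear in $\tau^d$, so under the hypothesis of (ii) it lies outside that span. Hence these images satisfy only one linear relation, which means that $Q_\Delta$ is minimal.
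\end{proof}

\begin{lemma}\label{lemma:sizes}
Let $s(\Delta)$ denote either $|\Sigma(\Delta)|$ or $|\Sigma(\Delta)\cup\Pi|$. If $v$ exceeds an absolute constant, then $s$ takes every integer value between $\frac34v^2$ and $T$.
\end{lemma}

\begin{proof}
If a staircase is enlarged to another by adding one monomial $q$, then $q$ already belongs to $\Sigma(\Delta)$. So $s$ increases by at most $v$. We need to fill in these jumps.

\emph{The lower range.} Let $D\geq2$ be least with $\binom{D-1}2\geq v$, and let $k=\lceil D+10\sqrt D+7\rceil=O(\sqrt v)$. Reserve $k+1$ variables, and let $v'=v-k-1$ be the number of the others. Take a staircase in the unreserved variables that contains each of them, and adjoin the reserved variables to get a staircase $\Delta'$. Form $\Delta$ by further adjoining the monomials $y_ay_b$, where $ab$ runs over the edges of a tree on the reserved variables.

The set $\Sigma(\Delta')$ contains all monomials of degree at most two, and its cubic members have degree at most one in the reserved variables. So the new members of $\Sigma(\Delta)$ are exactly the cubic multiples of the $k$ edges, none of which is in $\Pi$. If the non-leaf vertices have degrees $D_i$, then
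\[
s(\Delta)-s(\Delta')=kv-\sum_i\binom{D_i}2=kv-(k-1)-\sum_i\binom{D_i-1}2 .
\]
By Lemma~\ref{lemma:greedy} the last sum can be any integer from $0$ to $v$.

Now let the unreserved part grow one monomial at a time. Then $s(\Delta')$ rises, in steps of at most $v$, from at most $\binom{v+2}2+v$ to at least $\binom{v'+d}d$. For large $v$ we obtain every value between $\frac34v^2$ and $\binom{v'+d}d$.

\emph{The upper range for $d\geq4$.} Let $\Delta_0$ be a staircase in $y_2,\ldots,y_v$ that contains all their monomials of degree at most two. Let $\Delta_0^+$ consist of the monomials $y_1^tu$ such that $um\in\Delta_0$ for every monomial $m$ of degree $t$ in $y_2,\ldots,y_v$. It is a staircase containing $\Delta_0$.

Pass from $\Delta_0$ to $\Delta_0^+$ one monomial at a time, ordering first by $t$ and then by degree. Every intermediate set is a staircase. When $q=y_1^tu$ is added, the monomials $y_1^{t-1}uy_i$ with $i\geq2$ are already present. So $y_1q$ is the only possible new member of $\Sigma$, and $s$ takes every value from $s(\Delta_0)$ to $s(\Delta_0^+)$. Moreover $s(\Delta_0^+)\geq s(\Delta_0)+v$, since the monomials $y_1^2$ and $y_1^2y_i$ with $i\geq2$ are new.

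As $\Delta_0$ grows one monomial at a time, consecutive ranges therefore overlap. The first begins at or below $\binom{v+3}3+v$, and the last ends at $T$. For large $v$ we have $\binom{v+3}3+v<\binom{v'+4}4\leq\binom{v'+d}d$, so the upper range meets the lower one.

\emph{The upper range for $d=3$.} Given a graph on $v$ vertices, let $\Delta$ consist of all monomials of degree at most two except the $y_ay_b$ with $ab$ an edge. Then $T-s(\Delta)$ is the number of triangles in the graph. We must realize each number of triangles up to $T-\binom{v'+3}3=O(v^{5/2})$.

Choose three disjoint cliques in turn, each as large as the remaining number of triangles permits. They have $O(v^{5/6})$ vertices in all, and the successive remainders are $O(v^{5/3})$, $O(v^{10/9})$ and $O(v^{20/27})$. Finish with disjoint triangles. This uses $o(v)$ vertices, and we leave the others isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
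By Lemmas~\ref{lemma:translate}, \ref{lemma:stair} and~\ref{lemma:sizes}, every integer between $\frac34(n-1)^2+2$ and $T(n,d)$ occurs when $n$ is large. This range overlaps the one in Proposition~\ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The largest $k$ allowed in Theorem~\ref{thm:main}(i) is $2\sqrt{n/3}+O(1)$. For this $k$ the integer $\beta_k+1=\frac2{\sqrt3}n^{3/2}+O(n)$ does not occur. Together with part (ii), this gives the first claim.

For the second claim, consider the $n-1$ integers in $(\beta_{k-1},\beta_k]$. By part (ii) only $2\leq k=O(\sqrt n)$ matters. Part (i) excludes at least $n-3-g(k)$ of these integers. By Lemmas~\ref{lemma:tree} and~\ref{lemma:greedy}, the value $\beta_k-E$ occurs for $0\leq E\leq\frac34k^2-O(k^{3/2})$. So the number that do not occur is
\[
\max\Bigl\{n-\frac34k^2,\,0\Bigr\}+O(k^{3/2}).
\]
Summing over $k$ gives $\frac23n\cdot2\sqrt{n/3}+O(n^{5/4})$.
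\end{proof}

\section{Connection to Laplace equations}

Let $I$ be an artinian ideal generated by at most $T(n,d)$ monomials of degree $d$. The monomials of degree $d$ outside $I$ define a rational map on $\mathbb P^n$. The closure $X_I$ of its image is a toric projection of the Veronese variety. By \cite{MMO}, $I$ is a Togliatti system exactly when $X_I$ satisfies a Laplace equation of order $d-1$, that is, when its general osculating space of order $d-1$ has less than the expected dimension. Thus Theorem~\ref{thm:main} describes the sizes of the minimal sets of coordinates, including the pure ones, whose deletion creates such an equation.

The system is called \emph{smooth} if $X_I$ is smooth. Smooth minimal systems of cubics were classified by Micha{\l}ek and Mir\'o-Roig \cite{MiM}. The gaps of Theorem~\ref{thm:main}(i) apply in particular to smooth systems. We close by showing that for $d\geq4$ the smooth systems also fill a long interval, starting at the same threshold.

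\begin{lemma}\label{lemma:smooth}
If every mixed generator of $I$ involves at least three variables, then $X_I$ is smooth.
\end{lemma}

\begin{proof}
The exponents of the monomials outside $I$ span the truncated simplex whose vertices correspond to the monomials $x_i^{d-1}x_j$, $i\neq j$. The affine charts at these vertices cover $X_I$. The coordinate ring of one chart is generated by the ratios
\[
\frac{x^a}{x_i^{d-1}x_j}=\Bigl(\frac{x_j}{x_i}\Bigr)^{d-1-a_i}\prod_{l\neq i,j}\Bigl(\frac{x_l}{x_j}\Bigr)^{a_l},
\]
where $x^a\notin I$ has degree $d$. All exponents on the right are nonnegative. Since $x_i^{d-2}x_j^2$ and $x_i^{d-1}x_l$ lie outside $I$, the ring is the polynomial ring in $x_j/x_i$ and the $x_l/x_j$.
\end{proof}

\begin{thm}
Let $d\geq4$ and let $n$ exceed an absolute constant. Every integer $\mu$ with
\[
\frac2{\sqrt3}n^{3/2}+Cn^{5/4}\leq\mu\leq\max\{(n-1)(n-3),\ T(n,d-3)\}
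\]
is the number of generators of a smooth minimal monomial Togliatti system of degree $d$.
\end{thm}

\begin{proof}
For $d\geq4$, every monomial of the form $Q$ in Lemma~\ref{lemma:tree} involves three variables. So Proposition~\ref{prop:low} and Lemma~\ref{lemma:smooth} cover $\mu\leq(n-1)(n-3)$. For large $n$ this settles $d=4$ and $d=5$.

Suppose that $d\geq6$ and $\mu>(n-1)(n-3)$. Apply Lemmas~\ref{lemma:stair} and~\ref{lemma:sizes} in degree $d-3$, choosing $|\Sigma(\Delta)|=\mu-n-2$, and put $Q=x_0x_1x_2Q_\Delta$. Then $\mu(Q)=\mu$.

If $M(Q')\subset M(Q)$, then setting $x_0=0$ or $x_1=0$ in $\ell Q'$ leaves only pure monomials. By Lemma~\ref{lemma:pure}, no pure monomial appears in $\ell Q'$. We may therefore divide by $x_0x_1x_2$, and Lemma~\ref{lemma:stair}(i) shows that $Q'$ is a multiple of $Q$. Hence $Q$ is minimal, and the corresponding system is smooth by Lemma~\ref{lemma:smooth}.
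\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} C.~Almeida, A.~V. Andrade and R.~M. Mir\'o-Roig, \emph{Gaps in the number of generators of monomial Togliatti systems}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem{DKR} J.~P. D'Angelo, \v S.~Kos and E.~Riehl, \emph{A sharp bound for the degree of proper monomial mappings between balls}, J. Geom. Anal. \textbf{13} (2003).

\bibitem{DL} J.~P. D'Angelo and J.~Lebl, \emph{On the complexity of proper holomorphic mappings between balls}, Complex Var. Elliptic Equ. \textbf{54} (2009).

\bibitem{E} P.~Ebenfelt, \emph{On the HJY gap conjecture in CR geometry vs.\ the SOS conjecture for polynomials}, Contemp. Math. \textbf{681} (2017).

\bibitem{GN} Y.~Gao and S.-C. Ng, \emph{On the rank of Hermitian polynomials and the SOS conjecture}, Int. Math. Res. Not. (2023).

\bibitem{GMS} M.~A. Girshick, F.~Mosteller and L.~J. Savage, \emph{Unbiased estimates for certain binomial sampling problems with applications}, Ann. Math. Statist. \textbf{17} (1946).

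\bibitem{LP} J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics}, Mosc. Math. J. \textbf{11} (2011).

\bibitem{MM} E.~Mezzetti and R.~M. Mir\'o-Roig, \emph{The minimal number of generators of a Togliatti system}, Ann. Mat. Pura Appl. \textbf{195} (2016).

\bibitem{MMO} E.~Mezzetti, R.~M. Mir\'o-Roig and G.~Ottaviani, \emph{Laplace equations and the weak Lefschetz property}, Canad. J. Math. \textbf{65} (2013).

\bibitem{MiM} M.~Micha{\l}ek and R.~M. Mir\'o-Roig, \emph{Smooth monomial Togliatti systems of cubics}, J. Combin. Theory Ser. A \textbf{143} (2016).

\bibitem{MMN} J.~Migliore, R.~M. Mir\'o-Roig and U.~Nagel, \emph{Monomial ideals, almost complete intersections and the weak Lefschetz property}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{WYZ} Z.~Wang, C.~Yue and X.~Zhou, \emph{A proof of Ebenfelt's weak SOS conjecture}, arXiv:2609.27665 (2026).

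\end{thebibliography}

\end{document}
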